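\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\phi{\varphi}
\def\Z{{\mathbb Z}}
\def\V{{\mathbb V}}
\def\F{{\mathcal F}}
\def\Seq{{\mathcal S}}
\def\mr{\mathord\restriction}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title[Jumps and Borel complete expansions]{Jumps of non-Borel relations and the existence of a Borel complete expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15; Secondary 03C15, 03C75}
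\keywords{Borel complexity, Friedman--Stanley jump, automorphism groups}

\begin{abstract}
Laskowski and Ulrich proved that an infinitary sentence $\phi$ has a Borel complete expansion exactly when $S_\infty$ divides the automorphism group of one of its countable models. We show that both conditions hold as soon as the second Friedman--Stanley jump of any non-Borel equivalence relation reduces to an expansion of $\phi$. Borel relations do not suffice, and neither does the first jump. We also extend their theorem to Borel actions of arbitrary Polish groups. As an application, we determine the Borel reducibility order on the theories of cross-cutting equivalence relations with finitely many classes.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism groups of the models of a sentence limit how hard those models can be to classify. The connection is indirect, because every Borel isomorphism relation already reduces to a class of rigid structures. This paper asks how much complexity is needed before large automorphism groups must appear.

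A Polish group $K$ \emph{divides} a Polish group $G$ if some closed subgroup of $G$ has a continuous homomorphism onto $K$. It follows from Hjorth's work \cite{Hjorth} that $S_\infty$ divides every Polish group with an action to which graph isomorphism reduces. Laskowski and Ulrich \cite{LU} proved that a sentence $\phi\in L_{\omega_1,\omega}$ has a Borel complete expansion if and only if $S_\infty$ divides $\Aut(M)$ for some countable $M\models\phi$. Their proof counts the potential canonical Scott sentences of \cite{URL}, and it applies once there are $\beth_{\omega_1}$ of them.

For an equivalence relation $E$ on $X$, the \emph{jump} $E^+$ of Friedman and Stanley \cite{FS} relates two sequences in $X^\omega$ when they meet the same $E$-classes. Thus $=^+$ is equality of countable sets of reals. Allison \cite{Allison} showed that $S_\infty$ divides $\Aut(M)$ as soon as $=^+$ reduces to an action of $\Aut(M)$. This greatly improves the theorem of \cite{LU} when $\phi$ is a Scott sentence. For general $\phi$ the same statement is false, since countable sets of reals can be coded by rigid structures.

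In the first part of the paper we find a version that holds for every sentence. Section~\ref{localsec} shows that copies of $=^+$ lying over finer and finer back-and-forth classes yield a copy lying over a single model. Section~\ref{jumpsec} shows that jumps of non-Borel relations always supply such copies. The following is proved in Section~\ref{mainsec}. We say $E$ has \emph{countable index} in $F$ if $E\subseteq F$ and each $F$-class contains only countably many $E$-classes.

\begin{theorem}\label{main}
For a sentence $\phi\in L_{\omega_1,\omega}$, the following are equivalent.
\begin{enumerate}
\item $\phi$ has a Borel complete expansion.
\item For some equivalence relation $E$ that is not Borel, $E^{++}$ reduces to an expansion of $\phi$.
\item For some $E$ that does not have countable index in any Borel equivalence relation, $E^+$ reduces to an expansion of $\phi$.
\item For every $\alpha<\omega_1$, the relation $=^+$ reduces to an expansion of $\phi$ whose countable models have pairwise $\equiv_\alpha$-equivalent $L$-reducts.
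\item $S_\infty$ divides $\Aut(M)$ for some countable $M\models\phi$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (5) is the theorem of \cite{LU}. Condition (2) is optimal in two ways. No Borel relation that is classifiable by countable structures can serve as $E$, and two jumps cannot be replaced by one (Proposition~\ref{sharp}). One jump does suffice for non-Borel orbit relations of groups with a complete left-invariant metric (Corollary~\ref{cli}). These relations are pinned, so their jumps have at most $\beth_2$ virtual classes \cite[Chapter~2]{LZ}, far too few for the counting argument.

In the second part we replace the logic action by a Borel action of any Polish group $G$ on a standard Borel space $Y$. An \emph{expansion} of $Y$ is a Borel $G$-space together with an equivariant Borel map into $Y$, which plays the role of the reduct map. Stabilizers $G_y$ take the place of automorphism groups. Allison's theorem does not apply here, and Section~\ref{polishsec} uses a different construction.

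\begin{theorem}\label{polish}
For a Polish group $G$ and a Borel $G$-space $Y$, the following are equivalent.
\begin{enumerate}
\item Graph isomorphism reduces to an expansion of $Y$.
\item For some non-Borel orbit relation $E$ of a Borel action of an abelian Polish group, $E^+$ reduces to an expansion of $Y$.
\item $S_\infty$ divides $G_y$ for some $y\in Y$.
\end{enumerate}
\end{theorem}

Section~\ref{appsec} concerns the theories $T_h$ of cross-cutting equivalence relations $E_i$ with $h(i)$ classes. By \cite{reducts,LU}, $T_h$ is Borel complete exactly when $h$ is unbounded, and \cite{families} gives further upper bounds for bounded $h$. We show that $T_h\le_B T_{h'}$ if and only if $\limsup h\le\limsup h'$.

We leave two questions open. We do not know whether one jump suffices in Theorem~\ref{main}(2) when $E$ is the full isomorphism relation of a sentence. Nor do we know whether that condition can be added to Theorem~\ref{polish}.

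\subsection{Preliminaries}

Languages are countable, and equivalence relations live on standard Borel spaces. We write $\Mod(\phi)$ for the space of models of $\phi$ with universe $\omega$, with its usual $S_\infty$-action. An \emph{expansion} of $\phi$ is an infinitary sentence, in a possibly larger language, that implies $\phi$. A relation \emph{reduces to} a sentence, or to a $G$-space, if it is Borel reducible to the isomorphism relation, or to the orbit relation. Call $E$ \emph{classifiable} if it reduces to some sentence. Then $E$ is analytic, its classes are Borel, and $E^+$ is classifiable. Constant sequences give $E\le_B E^+$.

\begin{fact}[{\cite[Theorem~5.5 and Corollary~6.1]{LU}}]\label{LUfact}
Conditions (1) and (5) of Theorem~\ref{main} are equivalent. They hold if $\phi$ has a proper class of potential canonical Scott sentences.
\end{fact}

\begin{fact}[\cite{Allison}]\label{Afact}
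If $M$ is countable and $=^+$ reduces to a Polish $\Aut(M)$-space, then $S_\infty$ divides $\Aut(M)$.
\end{fact}

`Almost all' means `comeager many', and we use the Kuratowski--Ulam theorem freely. The next three statements are 31.2, 18.1 and 29.22 of \cite{Kechris}.

\begin{fact}\label{dst}
\begin{enumerate}
\item If an analytic set of linear orders on $\omega$ contains well-orders of unbounded countable length, then it contains an order that is not a well-order.
\item Every analytic relation has a $\sigma(\mathbf\Sigma^1_1)$-measurable uniformizing function. In particular, composing this function with Borel maps on either side gives a Baire measurable map.
\item If $Q$ is Polish and $B\subseteq R\times Q$ is analytic, then $\{r:B_r\text{ is comeager}\}$ is analytic.
\end{enumerate}
\end{fact}

\begin{lemma}\label{codes}
Let $Q$ be Polish and $Y\neq\emptyset$ standard Borel. There is a Borel map $e:2^\omega\times Q\to Y$ such that every Baire measurable map from a Polish subspace $W\subseteq Q$ into $Y$ agrees with some $e(c,\cdot)$ at almost all points of $W$.
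\end{lemma}

\begin{proof}
We may assume $Y=2^\omega$. Let $c$ code a sequence of open subsets of $Q$, and let $e(c,w)$ record which of them contain $w$.
\end{proof}

Write $(M,\bar a)\equiv_\alpha(N,\bar b)$ if $\bar a,\bar b$ have the same quantifier-free type and, for each $\beta<\alpha$, any one-point extension of either tuple is $\equiv_\beta$ to a one-point extension of the other. For countable $\alpha$ this relation is Borel.

Given a linear order $I$ on $\omega$, an \emph{$I$-system} between $M$ and $N$ is a family of nonempty sets $\F_i$ $(i\in I)$ of pairs of tuples with the same quantifier-free type, such that for $j<_Ii$ each pair in $\F_i$ can be extended back and forth within $\F_j$. The existence of an $I$-system is an analytic condition on $(I,M,N)$. It holds if $I$ has order type $\alpha$ and $M\equiv_\alpha N$. If $I$ is not a well-order, it implies $M\cong N$, since the union of the $\F_i$ along a descending sequence is a back-and-forth system. So Fact~\ref{dst}(1) gives the following classical statement.

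\begin{lemma}\label{bounded}
For any analytic set $P$ of pairs of non-isomorphic structures, there is $\beta<\omega_1$ such that $M\not\equiv_\beta N$ for all $(M,N)\in P$.
\end{lemma}

\section{Localizing a reduction to a single model}\label{localsec}

Fix a language $L$, and let $\Seq=(2^\omega)^\omega$ be the domain of $=^+$. The group $S_\infty$ acts on $\Seq$ by permuting coordinates. On the comeager set of injective sequences, its orbit relation is $=^+$.

We want to apply Fact~\ref{dst}(1) to a family of reductions. Being a reduction is not an analytic condition, so we first arrange for the input to be recoverable from the output by one fixed Borel map. Let $L^*$ be $L$ together with new $n$-ary relation symbols $R_{i,j,n}$, for $i,j\in\omega$ and $n\geq1$. Define $d:\Mod(L^*)\to\Seq$ by
$$d(N)_i(j)=1\iff N\models R_{i,j,n}(0,\dots,n-1)\text{ for some }n.$$

\begin{definition}
A Baire measurable map $f:\Seq\to\Mod(L^*)$ is \emph{legible} if
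\begin{enumerate}
\item[(a)] $f(hz)\cong f(z)$ for almost all $(h,z)\in S_\infty\times\Seq$; and
\item[(b)] $d(gf(z))=^+z$ for almost all $(g,z)\in S_\infty\times\Seq$.
\end{enumerate}
\end{definition}

Changing $f$ on a meager set does not affect legibility. The proof of the next lemma uses Vaught transforms.

\begin{lemma}\label{legible}
Let $L'\supseteq L$, and let $f_0:\Seq\to\Mod(L')$ be a Borel reduction of $=^+$ to isomorphism. There is a legible $f$ with $f(z)\mr L=f_0(z)\mr L$ for all $z$.
\end{lemma}

\begin{proof}
By Fact~\ref{dst}(2), choose a function $k$ on the closure of $f_0(\Seq)$ under isomorphism such that $N\cong f_0(k(N))$. For an injective $n$-tuple $\bar a$ from $\omega$, put
$$O_{\bar a}=\{g\in S_\infty:g(a_l)=l\text{ for }l<n\}.$$
These sets form a basis of $S_\infty$. For $N$ in the domain of $k$, let $N^*$ be the expansion of $N\mr L$ in which $R_{i,j,n}(\bar a)$ holds if and only if $\bar a$ is injective and the set $B_{i,j}=\{g:k(gN)_i(j)=1\}$ is comeager in $O_{\bar a}$.

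Since $g\in O_{g_0\bar a}$ if and only if $gg_0\in O_{\bar a}$, we have $(g_0N)^*=g_0N^*$. Also, $d(gN^*)_i(j)=1$ exactly when $g$ lies in a basic set in which $B_{i,j}$ is comeager. As $B_{i,j}$ has the Baire property, $d(gN^*)=k(gN)$ for almost all $g$.

Put $f(z)=f_0(z)^*$. The map $(g,z)\mapsto k(gf_0(z))$ is Baire measurable, so $f$ is Baire measurable by Kuratowski--Ulam. Clause (a) follows from $(g_0N)^*=g_0N^*$, and clause (b) from $k(gf_0(z))=^+z$.
\end{proof}

The next lemma is due to Kanovei, Sabok and Zapletal \cite[Chapter~6]{KSZ}. We include the short proof.

\begin{lemma}\label{comeager}
For every comeager $C\subseteq\Seq$, there is a Borel reduction of $=^+$ to itself whose range lies in $C$.
\end{lemma}

\begin{proof}
Let $C\supseteq\bigcap_nO_n$, with each $O_n$ dense and open. Call a finite tuple of reals \emph{generic} if it is injective and has an extension in each $O_n$. Almost all tuples of each length are generic. By Mycielski's theorem \cite[19.1]{Kechris}, there is a Cantor set $P\subseteq\prod_{s\in2^{<\omega}}[s]$ such that $(x_1(s_1),\dots,x_k(s_k))$ is generic whenever the pairs $(x_l,s_l)\in P\times2^{<\omega}$ are distinct.

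To $(x_n)\in P^\omega$ associate the dense set $D=\{x_n(s):n\in\omega,\ s\in2^{<\omega}\}$. The sets $D$ and $\{x_n:n\in\omega\}$ determine each other. List $D$ injectively in stages. At stage $n$, append the $n$th element of $D$ if it is not yet listed. Then append finitely many new elements of $D$ so that every continuation lies in $O_n$. This is possible because the current tuple is generic and $D$ is dense. Making least choices gives a Borel map into $C$.
\end{proof}

\begin{lemma}\label{onemodel}
If $f$ is legible and $f(z)\mr L\cong M$ for almost all $z$, then $S_\infty$ divides $\Aut(M)$.
\end{lemma}

\begin{proof}
We may assume $f$ is Borel. Let $C$ be the comeager set of injective $z$ such that $f(z)\mr L\cong M$, clause (a) holds for almost all $h$, and clause (b) holds for almost all $g$.

Let $z,z'\in C$. If $z=^+z'$, write $z'=h_0z$. For almost all $h$ we have $f(z)\cong f(hh_0z)=f(hz')\cong f(z')$. Conversely, if $f(z')=g_0f(z)$, then for almost all $g$ we have $z=^+d(gg_0f(z))=d(gf(z'))=^+z'$. So $f$ is a reduction on $C$.

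The cosets of $\Aut(M)$ in $S_\infty$ have a Borel transversal, so an isomorphism from a copy of $M$ onto $M$ can be chosen in a Borel way. Together with Lemma~\ref{comeager}, this reduces $=^+$ to the action of $\Aut(M)$ on the compact space of $L^*$-expansions of $M$. Now apply Fact~\ref{Afact}.
\end{proof}

\begin{proposition}\label{local}
Suppose that for every $\alpha<\omega_1$ there is a Borel reduction of $=^+$ to an expansion of $\phi$ whose values have pairwise $\equiv_\alpha$-equivalent $L$-reducts. Then $S_\infty$ divides $\Aut(M)$ for some $M\in\Mod(\phi)$.
\end{proposition}

\begin{proof}
Take $e:2^\omega\times\Seq\to\Mod(L^*)$ from Lemma~\ref{codes}. Consider the linear orders $I$ for which there are $M\in\Mod(\phi)$ and $c\in2^\omega$ such that
\begin{itemize}
\item $e(c,\cdot)$ is legible; and
\item for almost all $z$, there is an $I$-system between $M$ and $e(c,z)\mr L$.
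\end{itemize}
By Fact~\ref{dst}(3), these orders form an analytic set. By the hypothesis and Lemma~\ref{legible}, this set contains every well-order on $\omega$. Hence it contains an order that is not a well-order. The witnesses for that order satisfy $e(c,z)\mr L\cong M$ for almost all $z$, so Lemma~\ref{onemodel} applies.
\end{proof}

\section{Jumps and their Borel approximations}\label{jumpsec}

We first show that a Borel relation containing $E^+$ can use only an analytic part of the complement of $E$.

\begin{lemma}\label{novikov}
Let $E$ be an analytic equivalence relation on $X$, and let $F\supseteq E^+$ be Borel. There is an analytic set $P\subseteq X^2$, disjoint from $E$, such that $\bar x\mathrel F\bar y$ whenever $(x_n,y_n)\notin P$ for all $n$.
\end{lemma}

\begin{proof}
The analytic sets $A_n=\{(\bar x,\bar y)\notin F:x_n\mathrel Ey_n\}$ have empty intersection. By Novikov's separation theorem \cite[28.5]{Kechris}, there are Borel sets $B_n\supseteq A_n$ with empty intersection. Put
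$$P=\bigcup_n\{(x_n,y_n):(\bar x,\bar y)\notin F\cup B_n\}.$$
It is disjoint from $E$ because $B_n\supseteq A_n$. Any $(\bar x,\bar y)\notin F$ lies outside some $B_n$, and then $(x_n,y_n)\in P$.
\end{proof}

\begin{lemma}\label{index}
If $E$ is classifiable and not Borel, then $E^+$ does not have countable index in any Borel equivalence relation.
\end{lemma}

\begin{proof}
Let $F\supseteq E^+$ be a Borel equivalence relation, and take $P$ from Lemma~\ref{novikov}. We choose pairs $(a_n,b_n)\notin P$ so that all of the points $a_0,b_0,a_1,b_1,\dots$ are $E$-inequivalent.

Suppose finitely many pairs have been chosen, and let $C$ be the union of the classes of their entries. These classes are Borel, so the set $P'$ of inequivalent pairs with an entry in $C$ is Borel. The complement of $E$ is not analytic, by Souslin's theorem. Hence it has an element outside $P\cup P'$, and this is the next pair.

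Now every sequence in $\prod_n\{a_n,b_n\}$ is $F$-equivalent to $(a_n)$, and no two of these sequences are $E^+$-equivalent.
\end{proof}

The last lemma deals with uncountably many classes when there is no perfect set of them. Its proof is the familiar argument for counterexamples to Vaught's conjecture; compare \cite{Hjorth,BFKL}.

\begin{lemma}\label{thin}
Let $x\mapsto M_x$ be a Borel map from a Polish space into $\Mod(\psi)$. Suppose its range has uncountably many isomorphism types, but no perfect set is sent to pairwise non-isomorphic models. Then $\psi$ has a Borel complete expansion.
\end{lemma}

\begin{proof}
By Silver's theorem, for each $\alpha<\omega_1$ the $M_x$ fall into countably many $\equiv_\alpha$-classes. Hence their Scott ranks are unbounded in $\omega_1$. This unboundedness and the absence of a perfect set are $\mathbf\Pi^1_2$ statements, so both persist in forcing extensions.

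Given an infinite cardinal $\kappa$, let $\V[G_0]$ and $\V[G_1]$ be mutually generic extensions by ${\rm Col}(\omega,\kappa)$. In $\V[G_0]$, choose $x$ such that $M_x$ has Scott rank $\alpha\geq\kappa$. The ordinal $\alpha$ is countable in $\V[G_1]$. By Silver's theorem there, some sequence $(x_n)\in\V[G_1]$ represents all the $\equiv_{\alpha+\omega}$-classes in the range. This is a $\mathbf\Pi^1_1$ property of $(x_n)$, so it holds in $\V[G_0][G_1]$.

Thus $M_x$ has the same canonical Scott sentence as some $M_{x_n}$, and this sentence lies in $\V[G_0]\cap\V[G_1]=\V$. As $\kappa$ was arbitrary, $\psi$ has a proper class of potential canonical Scott sentences, and Fact~\ref{LUfact} applies.
\end{proof}

\section{Characterizing Borel complete expansions by jumps}\label{mainsec}

\begin{proof}[Proof of Theorem~\ref{main}]
Fact~\ref{LUfact} gives $(1)\Leftrightarrow(5)$. Applied to a Scott sentence of $M$, it also gives $(5)\Rightarrow(4)$. Proposition~\ref{local} gives $(4)\Rightarrow(5)$.

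$(1)\Rightarrow(2)$: Take $E$ to be graph isomorphism.

$(2)\Rightarrow(3)$: Since $E\le_BE^{++}$, the relation $E$ is classifiable. By Lemma~\ref{index}, $E^+$ witnesses (3).

$(3)\Rightarrow(1)$: Let $f$ reduce $E^+$ to an expansion $\psi$ of $\phi$, and put $M_x=f(x,x,\dots)$. Fix $\alpha<\omega_1$. Apply Lemma~\ref{novikov} to the Borel relation $f(\bar x)\equiv_\alpha f(\bar y)$ to get $P$. By Lemma~\ref{bounded}, there is $\beta$ such that $M_x\not\equiv_\beta M_y$ for all $(x,y)\in P$.

The Borel equivalence relation $M_x\equiv_\beta M_y$ contains $E$. By hypothesis, it has a class $C_\alpha$ containing uncountably many $E$-classes. Since $C_\alpha^2$ is disjoint from $P$, the values of $f$ on $C_\alpha^\omega$ are pairwise $\equiv_\alpha$-equivalent.

If some $C_\alpha$ contains no Cantor set of pairwise $E$-inequivalent points, then Lemma~\ref{thin} gives a Borel complete expansion of $\psi$, hence of $\phi$. Otherwise, choose such a Cantor set $D_\alpha\subseteq C_\alpha$ for every $\alpha$. On $D_\alpha^\omega$ the relation $E^+$ is a copy of $=^+$. So Proposition~\ref{local} gives (5), and hence (1).
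\end{proof}

We now show that condition (2) cannot be weakened in either of the obvious ways. The first statement below is well known. The second uses the group trees of Makkai \cite{Makkai}.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item Every classifiable Borel equivalence relation reduces to a sentence whose countable models are rigid.
\item There is a classifiable, non-Borel $E$ such that $E^+$ reduces to a sentence whose countable models have abelian automorphism groups.
\end{enumerate}
In neither case does the sentence have a Borel complete expansion.
\end{proposition}

\begin{proof}
(1) Let $x\mapsto M_x$ be a reduction of $E$. By Lemma~\ref{bounded}, there is $\beta$ such that $x\mathrel Ey$ if and only if $M_x\equiv_\beta M_y$. Recursively, let $\tp_\alpha(M,\bar a)$ be the pair formed by the quantifier-free type of $\bar a$ and the sequence $(\{\tp_\gamma(M,\bar ab):b\in M\}:\gamma<\alpha)$. Then $\tp_\beta(M)$ is a complete invariant for $\equiv_\beta$, and it is a hereditarily countable set of bounded rank.

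Send $x$ to a copy of the membership relation on the transitive closure of $\{(\omega,\tp_\beta(M_x))\}$. This can be done in a Borel way, as the relations $\equiv_\gamma$ are Borel. The extensional well-founded relations of rank below a given countable ordinal are rigid, and they are the models of a sentence.

(2) For nonempty trees $T,T'\subseteq\omega^{<\omega}$ and $i,i'<2$, let $(T,i)\mathrel E(T',i')$ if $T=T'$ and either $i=i'$ or $T$ is ill-founded. This relation is not Borel.

Let $A_n$ be the vector space over $\Z/3$ whose basis is the $n$th level of $T$. Let $\partial:A_{n+1}\to A_n$ be the linear map sending each node to its parent. For $j\in A_0=\Z/3$, let $N(T,j)$ have universe $\bigsqcup_nA_n$. It has predicates for each $A_n$, for $\{j\}$, for the graph of $\partial$, and, for each $t\in\omega^{<\omega}$, for the graph of translation by $t$ (empty if $t\notin T$).

An isomorphism $N(T,j)\to N(T',j')$ forces $T=T'$, and it is translation by a sequence $(a_n)$ with $\partial a_{n+1}=a_n$ and $a_0=j'-j$. Every node in the support of $a_n$ has a child in the support of $a_{n+1}$, and conversely any branch supplies such a sequence. So for $j\ne j'$, an isomorphism exists exactly when $T$ is ill-founded.

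Given a sequence of pairs $(T,i)$, let $j(T)\in\Z/3$ record whether $T$ occurs with $0$ only, with $1$ only, or with both. Send the sequence to the disjoint union of the $N(T,j(T))$, one for each tree that occurs, with an equivalence relation for the components. This is a Borel reduction of $E^+$, and its values have abelian automorphism groups. That property is invariant and coanalytic. By invariant separation and the Lopez-Escobar theorem, some sentence holds in all the values and only in structures with abelian automorphism groups.
\end{proof}

Jumps of Borel relations are Borel, so we obtain an exact criterion.

\begin{corollary}
Let $E$ be classifiable. Then $E$ is Borel if and only if $E^{++}$ reduces to some sentence that has no Borel complete expansion.
\end{corollary}

\begin{corollary}\label{cli}
Let $E$ be a non-Borel orbit relation of a Borel action of a Polish group with a complete left-invariant metric. If $E^+$ reduces to an expansion of $\phi$, then $\phi$ has a Borel complete expansion.
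\end{corollary}

\begin{proof}
We may assume the action is continuous \cite[5.2.1]{BK}. Suppose $E$ has countable index in a $\mathbf\Sigma^0_\xi$ equivalence relation. Each class of the latter is open in a finer Polish topology that consists of $\mathbf\Sigma^0_\xi$ sets and keeps the action continuous \cite[\S4.3]{Gao}. By Becker's dichotomy \cite{Becker}, when such a group acts continuously on a Polish space with countably many orbits, each orbit is $G_\delta$. So the $E$-classes have bounded Borel rank, and $E$ is Borel by Sami's theorem \cite[7.1.1]{BK}. This contradiction verifies condition (3) of Theorem~\ref{main}.
\end{proof}

\section{Actions of arbitrary Polish groups}\label{polishsec}

Fix a Polish group $G$ and a nonempty Borel $G$-space $Y$. The stabilizers $G_y$ are closed \cite[9.17]{Kechris}.

\subsection{Frames}

Let $H$ and $K$ be Polish groups, $\rho:H\to K$ a continuous homomorphism, and $W$ a nonempty Polish $H$-space. Frames will play the part of legible maps.

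\begin{definition}
A \emph{frame} for $(W,\rho)$ consists of Borel maps $y:W\to Y$, $\gamma:H\times W\to G$ and $\Phi:G\times W\to K$ such that, for almost all $(g,h,w)$,
\begin{equation}\label{frame}
\gamma(h,w)y(w)=y(hw)\quad\text{and}\quad\Phi(g\gamma(h,w),w)=\Phi(g,hw)\rho(h).
\end{equation}
\end{definition}

By Kuratowski--Ulam, the three maps may be changed on meager sets. In particular, it is enough to find Baire measurable ones.

\begin{lemma}\label{framesexist}
Let $F$ be a Borel map from an invariant comeager Borel subset of $W$ into an expansion of $Y$. Write $w\approx w'$ if $F(w)$ and $F(w')$ lie in the same orbit. Suppose that $w\approx hw$ for all $h$ and $w$. Suppose also that $\delta$ is a function from the relation $\approx$ into $K$, with analytic graph, satisfying $\delta(w',hw)\rho(h)=\delta(w',w)$. Then $(W,\rho)$ has a frame.
\end{lemma}

\begin{proof}
Let $y(w)$ be the image of $F(w)$ in $Y$. By Fact~\ref{dst}(2), choose $\gamma$ with $\gamma(h,w)F(w)=F(hw)$. Also choose $k$, defined on the saturation of the range of $F$, such that $F(k(v))$ lies in the orbit of $v$. Put $\Phi(g,w)=\delta(k(gF(w)),w)$. Since $\delta$ is Borel measurable on its domain, $\Phi$ is Baire measurable. Finally,
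$$\Phi(g\gamma(h,w),w)=\delta(k(gF(hw)),w)=\Phi(g,hw)\rho(h).\qedhere$$
\end{proof}

\begin{lemma}\label{framesgroups}
If $(W,\rho)$ has a frame, then for some $w\in W$ there are a closed subgroup $S\le G_{y(w)}$ and a continuous homomorphism $\chi:S\to K$ with $\chi(S)\supseteq\rho(H_w)$.
\end{lemma}

\begin{proof}
Fix $w$ such that \eqref{frame} holds for almost all $(g,h)$, and write $\Psi=\Phi(\cdot,w)$. Let $S$ consist of those $s\in G_{y(w)}$ for which some $\chi(s)\in K$ satisfies $\Psi(gs)=\Psi(g)\chi(s)$ for almost all $g$. The value $\chi(s)$ is unique, $S$ is a subgroup, and $\chi$ is a homomorphism.

Suppose $s_n\in S$ and $s_n\to s$. Let $C\subseteq G$ be a comeager set on which $\Psi$ is continuous. For almost all $g$, the points $gs$ and $gs_n$ lie in $C$, and
$$\chi(s_n)=\Psi(g)^{-1}\Psi(gs_n)\longrightarrow\Psi(g)^{-1}\Psi(gs).$$
The limit does not depend on $g$. So $s\in S$ and $\chi(s_n)\to\chi(s)$. Thus $S$ is closed and $\chi$ is continuous.

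Now let $h_0\in H_w$. Choose $h$ so that \eqref{frame} holds, for almost all $g$, at both $h$ and $hh_0$. Put $\gamma_1=\gamma(h,w)$ and $\gamma_2=\gamma(hh_0,w)$. Since $hh_0w=hw$, we get $\gamma_1y(w)=\gamma_2y(w)$, and for almost all $g$,
$$\Psi(g\gamma_2)=\Phi(g,hw)\rho(hh_0)=\Psi(g\gamma_1)\rho(h_0).$$
Hence $\gamma_1^{-1}\gamma_2\in S$ and $\chi(\gamma_1^{-1}\gamma_2)=\rho(h_0)$.
\end{proof}

A \emph{Borel family} of Polish $H$-spaces is a Borel set in $R\times Q$, where $R$ is standard Borel and $Q$ is Polish, together with a continuous $H$-action on each section $W_r$. We require that the sections be nonempty $G_\delta$ sets, that the actions be jointly Borel, and that $\{r:W_r\cap O\ne\emptyset\}$ be Borel for each open $O$.

\begin{lemma}\label{framesanalytic}
In a Borel family, the set of $r$ such that $(W_r,\rho)$ has a frame is analytic.
\end{lemma}

\begin{proof}
Code the three maps using Lemma~\ref{codes}. Then \eqref{frame} is a Borel condition on $r$, the codes and $(g,h,w)$. The quantifier `for almost all $(g,h,w)\in G\times H\times W_r$' preserves Borel sets. Indeed, being nonmeager in a given basic open set is a Borel condition for rectangles, by our requirements, and the induction in \cite[16.1]{Kechris} extends this to all Borel sets.
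\end{proof}

\subsection{Chains of seminorms}

Fix an abelian Polish group $A$ with a complete compatible group norm $\|\cdot\|\le1$. By a \emph{seminorm} we mean a symmetric subadditive function $p$ on $A$ with $0\le p\le\|\cdot\|$. Let $Z_p$ be the separated completion of $(A,p)$. We suppress the natural homomorphisms $A\to Z_p\to Z_q$, for $q\le p$, from the notation. Put
$$p'(a)=\sup_{\varepsilon>0}\,\inf\{\|b\|:p(a-b)<\varepsilon\}.$$
This is a seminorm, $p'\geq p$, it has the same kernel as $p$, and it is lower semicontinuous with respect to $p$. Approximating $z$ by elements of $A$ shows:
\begin{equation}\label{approx}
\begin{gathered}
\text{if $r\geq p'$, $z\in Z_r$, $r(z)<t$ and $\varepsilon>0$,}\\
\text{then some $b\in A$ has $\|b\|<t$ and $p(z-b)<\varepsilon$.}
\end{gathered}
\end{equation}
Let $p_0=p$, and $p_\alpha=\sup_{\beta<\alpha}(p_\beta)'$ for $\alpha>0$. The groups $Z_{p_\alpha}$ are a metric version of Solecki's approximations to a Polishable subgroup. Parts (1) and (2) below adapt arguments from \cite{Sol99,FSo}.

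\begin{lemma}\label{chains}
\begin{enumerate}
\item The map $Z_{p_\alpha}\to Z_p$ is injective.
\item Every $A$-invariant $\mathbf\Sigma^0_\xi$ subset of $Z_p$ is $Z_{p_\xi}$-invariant.
\item If $r_k\geq(r_{k+1})'$ and $r_k\geq q$ for all $k\in\omega$, then the image of $Z_{r_0}$ in $Z_q$ lies in the image of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(a_n)$ be $p_\alpha$-Cauchy and $p$-null. By induction it is $p_\beta$-null for each $\beta<\alpha$. Lower semicontinuity gives $(p_\beta)'(a_n)\le\limsup_mp_\alpha(a_n-a_m)$. Hence $p_\alpha(a_n)\to0$.

(2) For Borel $B\subseteq Z_p$, let $\nu_B(z)\in[0,\infty]$ be the infimum of those $s$ for which $\{a\in A:\|a\|<s,\ z+a\in B\}$ is nonmeager. We claim that
$$\nu_B(z+w)\le\nu_B(z)+p_\xi(w)\qquad(B\in\mathbf\Sigma^0_\xi,\ w\in Z_{p_\xi}).$$
This suffices, since for invariant $B$ the function $\nu_B$ is $0$ on $B$ and $\infty$ off $B$.

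Suppose $\nu_B(z)<s$ and $p_\xi(w)<t$. If $B$ is open, take $a$ with $\|a\|<s$ and $z+a\in B$. By \eqref{approx}, some $b$ with $\|b\|<t$ has $z+w+a-b\in B$, so $\nu_B(z+w)<s+t$.

If $\xi>1$, write $B$ as the union of the complements of sets $B_n\in\mathbf\Sigma^0_{\beta_n}$ with $\beta_n<\xi$. Then $\nu_B(z)<s$ if and only if $\nu_{B_n}(z+a)>0$ for some $n$ and some $a$ with $\|a\|<s$. Fix such $n$ and $a$. By \eqref{approx}, choose $b$ with $\|b\|<t$ and $p_{\beta_n}(w-b)<\nu_{B_n}(z+a)$. By induction $\nu_{B_n}(z+w+a-b)>0$, so again $\nu_B(z+w)<s+t$.

(3) Given $z\in Z_{r_0}$, use \eqref{approx} to choose $a_k\in A$ recursively with $r_k(z-a_k)<2^{-k}$ and $\|a_{k+1}-a_k\|<2^{-k}$. The limit $a$ satisfies $q(z-a)=0$.
\end{proof}

\begin{lemma}\label{long}
Let $E$ be the orbit relation of a Borel $A$-space $X$, and suppose $E$ is not Borel. For every $\alpha<\omega_1$ there is a seminorm $p$ such that $Z_p$ embeds equivariantly and Borel measurably into $X$, and $A\to Z_{p_\alpha}$ is not onto.
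\end{lemma}

\begin{proof}
We may assume $X$ is a Polish $A$-space \cite[5.2.1]{BK}, with basis $(O_n)$. Let $\mathcal L$ be the compact space of sequences of $1$-Lipschitz functions $A\to[0,1]$, with the pointwise topology and the translation action. Define $\lambda_x\in\mathcal L$ by
$$\lambda_x^n(a)=\inf\bigl(\{1\}\cup\{\|b\|:(a+b)x\in O_n\}\bigr).$$
The map $x\mapsto\lambda_x$ is Borel and equivariant. It is injective, since $\lambda^n_x(0)$ is zero for $x\in O_n$ and positive for $x\notin\overline{O_n}$. So its range is an invariant $\mathbf\Sigma^0_\xi$ set for some $\xi$.

Let $p^x(a)$ be the uniform distance between $\lambda_{ax}$ and $\lambda_x$. This is a seminorm with kernel $A_x$, and it depends on $x$ in a Borel way. The map $a\mapsto\lambda_{ax}$ extends to a continuous equivariant injection $Z_{p^x}\to\mathcal L$. By Lemma~\ref{chains}(1) and (2), it embeds $Z_{p^x_\xi}$ into our copy of $X$.

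Suppose that $A\to Z_{p^x_{\xi+\alpha}}$ is onto for every $x$. By the open mapping theorem, $p^x_{\xi+\alpha+1}(a)$ is then the distance from $a$ to $A_x$. So $x\mapsto A_x$ is Borel for the Effros structure, and this implies that $E$ is Borel \cite[7.1.2]{BK}. Hence some $x$ is an exception, and $p=p^x_\xi$ works.
\end{proof}

\subsection{A unitriangular group}

Let $\Lambda$ be the free abelian group on $\{e_n:n\in\omega\}$, and let $\Lambda_n$ be the span of $\{e_k:k\geq n\}$. Let $U\le\Sym(\Lambda)$ be the closed group of automorphisms $u$ with $u(e_n)\in e_n+\Lambda_{n+1}$ for all $n$. The next lemma follows the coloring method of \cite{Hjorth,BFKL}.

\begin{lemma}\label{colors}
Let $m\neq1$ be a nonnegative integer. There are disjoint nonempty sets $D_j\subseteq\Lambda/m\Lambda$, for $j\in\omega$, such that every permutation of these sets is induced by an element of $U$.
\end{lemma}

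\begin{proof}
Let $\Lambda'$ be free abelian on $\{b_j:j\in\omega\}$. Let $\pi:\Lambda\to\Lambda'$ send basis elements to basis elements, taking each $b_j$ infinitely often. Put $D_j=\pi^{-1}(b_j+m\Lambda')/m\Lambda$. Given a permutation $\sigma$ of the basis of $\Lambda'$, we need $u\in U$ with $\pi u=\pi_0$, where $\pi_0=\sigma\pi$. Both $\pi$ and $\pi_0$ map every $\Lambda_N$ onto $\Lambda'$.

Call a finite partial map $t$ on $\Lambda$ \emph{good} if $\pi t=\pi_0$ on its domain, and $t$ extends to some $u\in U$ that fixes all but finitely many $e_n$. The empty map is good.

Given such $t,u$ and any $v\in\Lambda$, choose $N$ so that $u$ fixes $\Lambda_N$ pointwise, and $v$ and the domain of $t$ lie in the span of $e_0,\dots,e_{N-1}$. Let $s:\Lambda'\to\Lambda_N$ be a homomorphism with $\pi s={\rm id}$. Let $u^*$ agree with $u+s(\pi_0-\pi u)$ on $e_0,\dots,e_{N-1}$ and fix $\Lambda_N$. Then $u^*$ is a finite unitriangular matrix, it extends $t$, and $\pi u^*(v)=\pi_0(v)$. So $v$ can be added to the domain of $t$. By symmetry it can also be added to the range, and a back-and-forth construction finishes the proof.
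\end{proof}

\subsection{Proof of Theorem~\ref{polish}}\

$(3)\Rightarrow(1)$: This is the Mackey--Hjorth construction \cite[3.5.2]{BK}. Let $S\le G_y$ be closed with a continuous homomorphism onto $S_\infty$, so that $S$ acts on the space $X$ of graphs. Let $Y'$ be the quotient of $G\times X$ by the action $s(g,x)=(gs^{-1},sx)$. It is a standard Borel $G$-space, and $[g,x]\mapsto gy$ makes it an expansion of $Y$. The map $x\mapsto[1,x]$ reduces graph isomorphism to $Y'$.

$(1)\Rightarrow(2)$: The group $\Z^\omega$ has a non-Borel orbit relation $E$ \cite{Sol95}. As $\Z^\omega$ is a closed subgroup of $S_\infty$, both $E$ and $E^+$ are classifiable.

$(2)\Rightarrow(3)$: Let $A$ be the group inducing $E$. For a linear order $I$ on $\omega$, an \emph{$I$-tower} is a family of seminorms $q_n$ and $q_{n,i}$, for $n\in\omega$ and $i\in I$, such that
$$q_n\le q_{n,i}\le q_{n+1},\qquad (q_{n,i})'\le q_{n,j}\quad\text{for }i<_Ij.$$
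Write $Z_n=Z_{q_n}$ and $W=\prod_nZ_n$. For $w\in W$ and $v=\sum v_ke_k\in\Lambda_n$, let $w[v]$ denote $\sum v_kw_k$, evaluated in $Z_n$. The Polish group $H=\Hom(\Lambda,A)\rtimes U$ acts continuously on $W$ by
$$((a,u)w)_n=a(e_n)+w[u^{-1}e_n].$$
For $m\ne1$, let $\rho_m:H\to\Sym(\Lambda/m\Lambda)$ send $(a,u)$ to the permutation induced by $u$.

These spaces form a Borel family. To see this, fix a countable dense subgroup $A_0\le A$, and code seminorms by their restrictions to $A_0$. Being a tower is then a Borel condition. The map $z\mapsto(p(z-a))_{a\in A_0}$ is a homeomorphism from $Z_p$ onto the $G_\delta$ set of those $f\in[0,1]^{A_0}$ with $\inf f=0$ and
$$|f(a)-f(b)|\le p(a-b)\le f(a)+f(b).$$
The points of $A_0$ are dense in this set. Addition is given by $\inf_b(f(b)+f'(a-b))$, negation by $f(-a)$, and the map to $Z_q$ by $\inf_b(f(b)+q(b-a))$.

\medskip\noindent\textbf{Claim.} If $I$ is a well-order, then for some $I$-tower and some $m\neq1$, the pair $(W,\rho_m)$ has a frame.

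\begin{proof}
Let $\alpha$ be the order type of $I$, and apply Lemma~\ref{long} to $\alpha\cdot\omega$ to get $p$. Put $q_n=p_{\alpha n}$ and $q_{n,i}=p_{\alpha n+\beta}$, where $i$ is the $\beta$th element of $I$. By Lemma~\ref{chains}(1), the quotients $Z_n/A$ form a decreasing sequence of nontrivial groups. Their annihilators in $\Z$ increase. After discarding finitely many terms, we may assume they all equal $m\Z$, where $m\neq1$.

Each $w\in W$ defines a homomorphism $c_w:\Lambda/m\Lambda\to Z_0/A$ by $c_w(v+m\Lambda)=w[v]+A$. For $v\notin m\Lambda$, the set $\{w:w[v]\in A\text{ in }Z_0\}$ is a proper dense Borel subgroup of $W$, so it is meager. Also, $c_{hw}\rho_m(h)=c_w$ for all $h\in H$. Hence $c_w$ is injective on an invariant comeager Borel set.

The coset relation of $A$ in $Z_0$ reduces to $E$, so its jump reduces to an expansion of $Y$. Apply this reduction to the sequence $(w[v]:v\in\Lambda)$ to get $F(w)$. Then $w\approx w'$ if and only if $c_w$ and $c_{w'}$ have the same range. So Lemma~\ref{framesexist} applies with $\delta(w',w)=c_{w'}^{-1}c_w$.
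\end{proof}

One value of $m$ works for well-orders of unbounded length. By Lemma~\ref{framesanalytic} and Fact~\ref{dst}(1), the pair $(W,\rho_m)$ has a frame for some $I$-tower where $I$ is not a well-order. Fix that tower.

Applying Lemma~\ref{chains}(3) along a descending sequence in $I$, we see that the image of $Z_{n+1}$ in $Z_n$ lies in the image of $A$. Now let $w\in W$ and $u\in U$. Since $e_n-u^{-1}e_n\in\Lambda_{n+1}$, we can choose $a(e_n)\in A$ equal to $w_n-w[u^{-1}e_n]$ in $Z_n$. Then $(a,u)$ fixes $w$. So $\rho_m(H_w)=\rho_m(H)$ for every $w$.

Take $S\le G_{y(w)}$ and $\chi$ from Lemma~\ref{framesgroups}, and take the sets $D_j$ from Lemma~\ref{colors}. The elements $s\in S$ such that $\chi(s)$ permutes these sets form a closed subgroup. Its action on the indices $j$ is a continuous homomorphism onto $S_\infty$. \qed

\section{Applications}\label{appsec}

For $h:\omega\to\omega\setminus\{0,1\}$, the theory $T_h$ says that each $E_i$ is an equivalence relation with $h(i)$ classes, and that any classes of finitely many distinct $E_i$ have a common element. Let $\phi_h$ add that $\bigcap_iE_i$ is equality. We write $T_n$ and $\phi_n$ when $h$ is constantly $n$.

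We use two known facts. If $h$ is unbounded, then $T_h$ is Borel complete \cite[Remark~2.7]{reducts}. For every $h$, the theory $T_h$ reduces to an expansion of $\phi_h$, by collapsing each class of $\bigcap_iE_i$ and recording its size \cite[proof of Theorem~6.2]{LU}.

\begin{lemma}\label{coding}
If $\limsup h\le\limsup h'=n<\infty$, then every expansion of $\phi_h$ reduces to $T_{h'}$.
\end{lemma}

\begin{proof}
We may assume the expansion has a relational language $\{R_0,R_1,\dots\}$. Choose $N$ with $h(i)\le n$ for $i\geq N$. Identify $J=\{j:h'(j)=n\}$ with $(\omega\setminus N)\times\omega$.

Given a model $M$, let $D$ be the set of classes of $\bigcap_{i\geq N}E_i$. Each of these classes is finite. For an eventually constant $\bar d\in D^\omega$, let $k$ be least such that $\bar d$ is constant from $k$ on. The \emph{color} of $\bar d$ consists of $k$ and the isomorphism type of the finite structure $(d_0\cup\dots\cup d_k;R_0,\dots,R_k,d_0,\dots,d_k)$. There are countably many colors, and we number them by integers greater than $1$.

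For $j=(i,l)\in J$, let $C_j$ be $M/E_i$ together with $n-h(i)$ new points. For $j\notin J$, let $C_j=h'(j)$. Let $x(\bar d)\in\prod_jC_j$ have value $d_l/E_i$ at $(i,l)$ and value $0$ off $J$. Form $f(M)$ by taking each $x(\bar d)$ with multiplicity the color of $\bar d$, and every other finite modification of such a point once. Interpret $E_j$ as agreement at $j$. Then $f(M)\models T_{h'}$, and $f$ is Borel and preserves isomorphism.

An isomorphism $f(M)\to f(M')$ induces bijections $C_j\to C_j'$, and these carry the points $x(\bar d)$ to points of the same color. The constant sequences thus give a bijection $\tau:D\to D'$. The bijection at $(i,l)$ sends $d/E_i$ to $\tau(d)/E_i$, so $\bar d$ and $\tau(\bar d)$ always have the same color. Applying K\"onig's lemma to the initial segments of an enumeration of $D$, we get $M\cong M'$.
\end{proof}

\begin{lemma}\label{symn}
Let $n\geq2$. If $T_{n+1}$ reduces to an expansion of $\phi$, then $\Sym(n)^\omega$ divides $\Aut(M)$ for some $M\in\Mod(\phi)$.
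\end{lemma}

\begin{proof}
Let $P$ be the countable discrete group of eventually constant sequences in $\Sym(n)$. Let $M_0$ be the set of arrays $\omega\times\omega\to\{0,\dots,n\}$ in which every row is eventually constant and all but finitely many rows are constantly $n$. With one equivalence relation for each entry, $M_0\models\phi_{n+1}$. The entrywise action, fixing the value $n$, embeds $P^\omega$ as a closed subgroup of $\Aut(M_0)$. By \cite[2.3.5 and 2.7.4]{BK}, every Borel $P^\omega$-space therefore reduces to an expansion of $\phi_{n+1}$. By Lemma~\ref{coding} and the hypothesis, it reduces to an expansion of $\phi$.

Given a linear order $I$ on $\omega$, we label certain nodes of $\omega^{<\omega}$. The root gets a new label above all of $I$. If $t$ has label $a$, then $t^\frown i$ gets the $I$-largest $b\in\{0,\dots,i\}$ with $b<_Ia$, if there is one. Call a node \emph{ill} if it has a label whose predecessors are not well-ordered. All but finitely many children of an ill node are ill, and the other nodes have no ill children.

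For $\eta\in H_0=P^{\omega^{<\omega}}$, let $\lambda_t(\eta)$ be the eventual value of $\eta_t$ if $t$ is labeled, and $1$ otherwise. Let $H_0$ act on $W_0=\Sym(n)^{\omega^{<\omega}\times\omega}$ by
$$(\eta w)(t,i)=\eta_t(i)\,w(t,i)\,\lambda_{t^\frown i}(\eta)^{-1}.$$

If $I$ is a well-order and $\eta$ fixes $w$, then induction on labels gives $\lambda_t(\eta)=1$ for all $t$.

If $I$ is not a well-order, then $\lambda_\emptyset$ maps every stabilizer onto $\Sym(n)$. Indeed, given $w$ and $k_\emptyset\in\Sym(n)$, put $\eta_t(i)=k_t$ and $k_{t^\frown i}=w(t,i)^{-1}k_tw(t,i)$ when $t^\frown i$ is ill, and let both be $1$ otherwise. Then $\lambda_t(\eta)=k_t$ for all $t$, and $\eta$ fixes $w$.

Now let $H=H_0^\omega\cong P^\omega$ act on $W=W_0^\omega$, and let $\rho:H\to\Sym(n)^\omega$ apply $\lambda_\emptyset$ in each coordinate. These actions form a Borel family indexed by $I$. For a well-order $I$, the formula $\delta(\eta w,w)=\rho(\eta)$ is well defined, so Lemma~\ref{framesexist} gives a frame with $Y=\Mod(\phi)$. By Lemma~\ref{framesanalytic}, there is a frame for some $I$ that is not a well-order. Lemma~\ref{framesgroups} completes the proof.
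\end{proof}

\begin{theorem}
$T_h\le_BT_{h'}$ if and only if $\limsup h\le\limsup h'$. In particular, $T_2<_BT_3<_BT_4<_B\cdots$.
\end{theorem}

\begin{proof}
Right to left follows from Lemma~\ref{coding} and the two facts quoted above. For the converse, it is then enough to show that $T_{n+1}\not\le_BT_n$ for $n\geq2$.

Suppose otherwise. By Lemma~\ref{symn}, there are $M\models\phi_n$ and a closed $S\le\Aut(M)$ with a continuous homomorphism onto $\Sym(n)^\omega$. This homomorphism is open. So the stabilizer $S_a$ of a point $a\in M$ has open image, and hence $S_a$ maps onto $\Sym(n)$. An automorphism of $M$ is determined by its action on the sets $M/E_i$, and $S_a$ fixes one point in each of them. Thus $\Sym(n)$ is a quotient of a subgroup of $\Sym(n-1)^\omega$.

For $n\le4$, this is impossible because $\Sym(n)$ has larger derived length than $\Sym(n-1)$. For $n\geq5$, note that each finitely generated subgroup of $\Sym(n-1)^\omega$ embeds in a finite power of $\Sym(n-1)$. Its composition factors therefore have order at most $(n-1)!$. But $\Sym(n)$ has a composition factor of order $n!/2$, a contradiction.
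\end{proof}

\end{document}
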